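\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Rigidity of free products and semicrossed products]{Products of balls and the rigidity of free products and semicrossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

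\begin{abstract}
We give short proofs of two theorems of Ramsey. The first says that a completely isometric isomorphism between free products of noncommutative disc algebras carries factors onto factors, and that the automorphism group of such an algebra is that of a product of balls. We derive it from an $\ell^2$ estimate for Fourier coefficients, assuming only that the isomorphism is isometric.

The second says that the semicrossed product algebra of a multivariable dynamical system determines the system exactly up to partition conjugacy. Our proof is independent of the first theorem and recovers the conjugacy from matrices of size at most three. The contractive triangular representations with a prescribed diagonal form a product of ellipsoids, one for each map of the system, and an isomorphism acts linearly on this product.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to reduce the two main theorems of Ramsey's paper \cite{Ram} to a fact of linear algebra: a linear equivalence between products of Euclidean balls permutes the factors.

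Popescu \cite{Pop0} introduced the {\bf noncommutative disc algebra} $\fA_n$, the universal unital operator algebra for a row contraction of length $n$. The universal algebra for $m$ unrelated row contractions, of lengths $n_1,\dots,n_m$, is the unital free product $*_{i=1}^m\fA_{n_i}$ \cite{Pop1}. Davidson and Pitts \cite{DavPitts} and Popescu \cite{Pop2}, building on a construction of Voiculescu \cite{Voic}, identified the isometric automorphisms of $\fA_n$ with the holomorphic automorphisms of the ball $\mb B_n$. Ramsey \cite[Theorem 2.7 and Corollary 2.8]{Ram} proved that
\[
\Aut_{ci}(*_{i=1}^m\fA_{n_i})\simeq\Aut(\times_{i=1}^m\mb B_{n_i}),
\]
where $\Aut_{ci}$ denotes completely isometric automorphisms, and that completely isometric isomorphisms of free products respect the factors. His argument uses a multiplier algebra on the polyball, a dilation theorem, the one-factor case, and the theorem of Ligocka and Tsyganov on biholomorphisms of product domains. Later work treats such questions by noncommutative function theory. McCarthy and Timoney \cite{McT} obtain the automorphisms of the matrix polydisc from the scalar case and a noncommutative form of Cartan's uniqueness theorem, and Popescu \cite{Pop3} treats regular polyballs. For general operator balls see Sampat and Shalit \cite{SamSha} and Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}.

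The second theorem is about dynamics. A {\bf multivariable dynamical system} $(X,\sigma)$ consists of proper continuous self-maps $\sigma_1,\dots,\sigma_n$ of a locally compact Hausdorff space $X$. Its {\bf semicrossed product algebra} $C_0(X)\times_\sigma\mb F_n^+$ is universal for $C_0(X)$ together with contractions $\fs_i$ such that $f\fs_i=\fs_i(f\circ\sigma_i)$. The case $n=1$ goes back to Arveson \cite{Arv} and Peters \cite{Peters}, and there the algebra determines the map up to conjugacy \cite{DavKat1}. For general $n$, Davidson and Katsoulis \cite{DavKat2} showed that isomorphic algebras come from piecewise conjugate systems, in which the maps can be matched locally. They showed that this does not suffice for a completely isometric isomorphism by computing C$^*$-envelopes in the following example. We use it to illustrate our method.

\begin{example}[{\cite[Example 3.24]{DavKat2}}]
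On $X=\{1,2\}$ let $\sigma_1$ be the identity, $\sigma_2$ the flip, and $\tau_j$ the constant map with value $j$. Represent $f\in C(X)$ by $\diag(f(1),f(1),f(2))$, and try to represent the $i$th generator by a matrix with first row $(0,\xi_i)$, $\xi_i\in\mb C^2$, and zeros elsewhere. For $\sigma$ the possible choices are $\xi_1=(a,0)$, $\xi_2=(0,b)$ with $|a|,|b|\le1$. For $\tau$ they are $\xi_1=(a,b)$, $\xi_2=0$ with $|a|^2+|b|^2\le1$. One system gives a bidisc and the other a ball.
\end{example}

Ramsey \cite[Theorem 4.10]{Ram} found the complete invariant, which he named partition conjugacy. His proof is the only one we know. It passes to quotients over finite subsets of $X$, realizes them by edge-colored graphs, and shows that their matrix entries generate free products, to which the first theorem applies. Further arguments show that the resulting permutations are consistent between quotients and vary continuously.

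Section 2 proves the first theorem. The plan is the familiar one of moving the origin to the origin and then showing that the map is linear. The tool is a vacuum vector estimate of the kind used for a single row contraction in \cite{DavPitts, DRS}. Together with the fact about balls, it removes the need for dilations, noncommutative function theory and the Ligocka--Tsyganov theorem. The one-factor case is proved along with the rest.

Section 3 recalls partition conjugacy and constructs the associated isomorphism by Ramsey's formula. Section 4 proves the converse, without free products, quotients or piecewise conjugacy. It uses triangular representations of a shape that already occurs in \cite{DavKat2}, in Duncan's work \cite{Duncan}, and in \cite[Section 5]{Ram}. The new step is to compute the whole convex set of such representations with a given diagonal. This set is a product of ellipsoids, and the matching of their factors under an isomorphism is the partition conjugacy.

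Beyond elementary functional analysis we quote two textbook results. A contractive homomorphism from a C$^*$-algebra into $B(\cH)$ is a $*$-homomorphism \cite{BLM}. A holomorphic automorphism of a bounded circular domain in $\mb C^N$ that fixes the point $0$ of the domain is linear (H.~Cartan, \cite[Theorem 2.1.3]{Rudin}). The latter is needed only for the surjectivity in Theorem \ref{Thm:autos}.

\section{Automorphisms of free products}

We begin with the fact about balls, which is folklore.

\begin{lemma}\label{Lemma:balls}
Let $E=\bigoplus E_i$ and $E'=\bigoplus E'_j$ be finite direct sums of finite-dimensional complex Hilbert spaces. Give both the sum of the norms of the components, or give both the maximum of these norms. Then a linear isometry $L$ of $E$ onto $E'$ maps each nonzero $E_i$ unitarily onto some $E'_j$, and this matches the nonzero summands bijectively.
\end{lemma}
\begin{proof}
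For the sum norm, the extreme points of the closed unit ball are the unit vectors of the summands. They form finitely many disjoint, compact, connected spheres, and $L$ must match these connected components. For the maximum norm, the adjoint $L^*$ is isometric for the sum norms. So $L^*$ is a block permutation matrix with unitary blocks, and hence so is $L$.
\end{proof}

In this section $\cA=*_{i=1}^m\fA_{n_i}$ has generating rows $\fs_i=(\fs_{i,1},\dots,\fs_{i,n_i})$, and $\cB=*_{j=1}^{m'}\fA_{k_j}$ has generating rows $\ft_j$. Any $m$ row contractions of lengths $n_1,\dots,n_m$ are the images of the $\fs_i$ under a unique unital completely contractive homomorphism. The row $\fs_i$ generates a completely isometric copy of $\fA_{n_i}$, as one sees by sending the other rows to $0$. Put $\Omega=\times_{i=1}^m\mb B_{n_i}$. Characters are completely contractive, so those of $\cA$ are the maps $\rho_\lambda:\fs_i\mapsto\lambda_i$ with $\lambda\in\overline\Omega$. For an automorphism $\varphi$ define $\varphi^*$ by $\rho_\lambda\circ\varphi=\rho_{\varphi^*(\lambda)}$.

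Let $w$ run over the words in all the generators $\fs_{i,k}$. The left creation operators on the $\ell^2$ space of these words are isometries with orthogonal ranges, so they define a contractive representation of $\cA$. Applying a polynomial $a=\sum_w\hat a(w)w$ to the vacuum vector gives
\begin{equation}\label{eq:l2}
\sum_w|\hat a(w)|^2\le\|a\|^2.
\end{equation}
The coefficients $\hat a(w)$ and this estimate extend by continuity to all $a\in\cA$. Put $\Phi_k(a)=\sum_{|w|=k}\hat a(w)w$, so that $\Phi_0(a)=\rho_0(a)1$. We use the same notation in $\cB$.

\begin{lemma}\label{Lemma:schwarz}
Each $\Phi_k$ is contractive. If $\|a\|\le1$ and $\sum_{|w|=k}|\hat a(w)|^2=1$ for some $k$, then $a=\Phi_k(a)$.
\end{lemma}
\begin{proof}
For $|z|\le1$ let $\Gamma_z$ be the contractive endomorphism that multiplies each generator by $z$. By polynomial approximation, $z\mapsto\Gamma_z(a)$ is continuous on $\overline{\mb D}$ and holomorphic on $\mb D$, with Taylor coefficients $\Phi_k(a)$. Cauchy's estimate gives the first claim. In the second, \eqref{eq:l2} forces all other Taylor coefficients to vanish. Thus $\Gamma_z(a)=z^k\Phi_k(a)$, and we take $z=1$.
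\end{proof}

Call an isomorphism $\varphi:\cA\to\cB$ a {\bf unitary substitution} if $m=m'$ and $\varphi(\fs_i)=\ft_{\alpha(i)}U_i$ for a permutation $\alpha$ and scalar unitary matrices $U_i$. By universality, every such formula defines a completely isometric isomorphism.

\begin{proposition}\label{Prop:linear}
An isometric isomorphism $\varphi:\cA\to\cB$ with $\rho_0\circ\varphi=\rho_0$ is a unitary substitution.
\end{proposition}
\begin{proof}
Let $E$ and $E'$ be the linear spans of the generators of $\cA$ and $\cB$. For columns $v_i\in\mb C^{n_i}$ we have
\[
\Big\|\sum_i\fs_iv_i\Big\|=\sum_i\|v_i\|_2,
\]
since the triangle inequality gives $\le$ and a suitable character gives $\ge$. The same holds in $E'$.

Let $L=\Phi_1\varphi|_E$. The images of the generators have no constant term, so $\Phi_1\varphi$ annihilates every word of length other than one. That is, $\Phi_1\varphi=L\Phi_1$. The same applies to $\varphi^{-1}$, so $L$ and $\Phi_1\varphi^{-1}|_{E'}$ are mutually inverse contractions. By Lemma \ref{Lemma:balls}, $m=m'$ and $L(\fs_i)=\ft_{\alpha(i)}U_i$ for a permutation $\alpha$ and unitaries $U_i$. Now $\varphi(\fs_{i,k})$ is a contraction whose coefficients of degree one are a column of $U_i$. Lemma \ref{Lemma:schwarz} gives $\varphi(\fs_{i,k})=L(\fs_{i,k})$.
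\end{proof}

To move the origin we use Voiculescu's M\"obius maps \cite{Voic}. We include the verification.

\begin{lemma}\label{Lemma:mobius}
For each $\lambda\in\Omega$ there is $\mu\in\Aut_{ci}(\cA)$ that maps every factor onto itself and satisfies $\mu^*|_\Omega\in\Aut(\Omega)$ and $\mu^*(\lambda)=0$.
\end{lemma}
\begin{proof}
We may treat one row $(s_1,\dots,s_n)$ at a time, fixing the others. After a unitary substitution, the corresponding component of $\lambda$ is $(r,0,\dots,0)$ with $0\le r<1$. Put $R=(1-rs_1)^{-1}$ and
\[
s_1'=R(r-s_1),\qquad s_k'=\sqrt{1-r^2}\,Rs_k\quad(k\ge2).
\]
Expanding, in a completely isometric representation, gives
\[
1-\sum_ks_k's_k'^*=(1-r^2)\,R\Big(1-\sum_ks_ks_k^*\Big)R^*\ge0.
\]
So $s_k\mapsto s_k'$ defines a completely contractive endomorphism $\mu$. From $1-rs_1'=(1-r^2)R$ and $r-s_1'=(1-r^2)Rs_1$ we get $\mu^2=\id$. The same formulas with scalar entries show that $\mu^*$ is a holomorphic involution of $\Omega$ sending $(r,0,\dots,0)$ to $0$ in the chosen component.
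\end{proof}

\begin{theorem}\label{Thm:factors}
Let $\varphi:*_{i=1}^m\fA_{n_i}\to*_{j=1}^{m'}\fA_{k_j}$ be an isometric isomorphism. Then $\varphi$ is completely isometric, $m=m'$, and there is a permutation $\alpha$ such that $n_i=k_{\alpha(i)}$ and $\varphi$ maps the $i$th factor onto the $\alpha(i)$th factor for every $i$.
\end{theorem}
\begin{proof}
Write $\rho_0\circ\varphi=\rho_\lambda$. Suppose that $\|\lambda_i\|=1$ for some $i$, and put $a=\fs_i\lambda_i^*$. Then $\varphi(a)$ is a contraction with constant term $1$, so $\varphi(a)=1$ by Lemma \ref{Lemma:schwarz}. This is impossible because $a\ne1$. Hence $\lambda\in\Omega$. With $\mu$ as in Lemma \ref{Lemma:mobius} we have $\rho_0\circ\varphi\mu=\rho_0$, so $\varphi\mu$ is a unitary substitution. All the claims follow from $\varphi=(\varphi\mu)\mu^{-1}$.
\end{proof}

\begin{theorem}\label{Thm:autos}
The map $\varphi\mapsto(\varphi^*|_\Omega)^{-1}$ is an isomorphism of $\Aut_{ci}(*_{i=1}^m\fA_{n_i})$ onto $\Aut(\times_{i=1}^m\mb B_{n_i})$.
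\end{theorem}
\begin{proof}
The factorization just obtained shows that $\varphi^*|_\Omega\in\Aut(\Omega)$, and clearly $(\varphi\psi)^*=\psi^*\varphi^*$. If $\varphi^*$ is the identity on $\Omega$, then $\varphi$ is a unitary substitution by Proposition \ref{Prop:linear}, and it must be the trivial one.

Given $\phi\in\Aut(\Omega)$, choose $\mu$ as in Lemma \ref{Lemma:mobius} with $\mu^*(\phi(0))=0$. By Cartan's theorem $\mu^*\phi$ is linear, and so it is an isometry for the maximum norm. By Lemma \ref{Lemma:balls} it equals $\psi^*$ for a unitary substitution $\psi$. Therefore $\phi=(\psi\mu^{-1})^*$.
\end{proof}

\section{Partition conjugacy}

A {\bf covariant representation} of $(X,\sigma)$ consists of a $*$-representation $\pi$ of $C_0(X)$ and contractions $S_1,\dots,S_n$ with $\pi(f)S_i=S_i\pi(f\circ\sigma_i)$. It represents a polynomial $\sum_{w\in\mb F_n^+}\fs_wf_w$, where $f_w\in C_0(X)$, by $\sum S_w\pi(f_w)$. The algebra $C_0(X)\times_\sigma\mb F_n^+$ is the completion of the polynomials, with matrix norms given by the supremum over all covariant representations. It is generated by $C_0(X)$ and the elements $\fs_if$.

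From now on $\cA=C_0(X)\times_\sigma\mb F_n^+$ and $\cB=C_0(Y)\times_\tau\mb F_n^+$, with $\ft_j$ in place of $\fs_i$ in $\cB$. A homeomorphism $\gamma:X\to Y$ lets us identify $Y$ with $X$, replacing $\tau_j$ by $\gamma^{-1}\tau_j\gamma$. This does not change $\cB$.

\begin{definition}[{\cite[Definition 3.1]{Ram}}]\label{Def:partition}
The systems $(X,\sigma)$ and $(Y,\tau)$ are {\bf partition conjugate} if, after some such identification, there is an $n\times n$ array of clopen sets $V_{i,j}\subseteq X$, possibly empty, such that
\begin{enumerate}
\item every row and every column of the array is a partition of $X$;
\item $\sigma_i=\tau_j$ on $V_{i,j}$;
\item $\sigma_i^{-1}(\sigma_i(V_{i,j}))=V_{i,j}=\tau_j^{-1}(\tau_j(V_{i,j}))$.
\end{enumerate}
\end{definition}

The isomorphism below is the one in \cite[Theorem 3.2]{Ram}.

\begin{theorem}\label{Thm:conjugacy}
Partition conjugate systems have completely isometrically isomorphic semicrossed product algebras.
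\end{theorem}
\begin{proof}
Take a covariant representation $(\pi,T_1,\dots,T_n)$ of $(X,\tau)$ on $\cH$ that is completely isometric on $\cB$. Let $P_{i,j}$ be the projection onto the closure of $\pi(C_0(V_{i,j}))\cH$, so that $P_{i,j}\pi(f)=\pi(f)P_{i,j}=\pi(\chi_{V_{i,j}}f)$. By (2), the operators $S_i=\sum_jT_jP_{i,j}$ satisfy the covariance relations for $\sigma$.

Let $j\ne k$, and let $f$ and $f'$ have compact supports $K\subseteq V_{i,j}$ and $K'\subseteq V_{i,k}$. The compact sets $\tau_j(K)=\sigma_i(K)$ and $\tau_k(K')=\sigma_i(K')$ are disjoint by (1) and (3). Choose real $g,g'\in C_0(X)$ with $gg'=0$ that equal $1$ on these two sets respectively. Then $T_j\pi(f)=\pi(g)T_j\pi(f)$ and $T_k\pi(f')=\pi(g')T_k\pi(f')$ have orthogonal ranges. So the summands of $S_i$ have orthogonal ranges. The projections $P_{i,1},\dots,P_{i,n}$ are also orthogonal, and hence $\|S_i\|\le1$.

We obtain a completely contractive homomorphism $\cA\to\cB$ that fixes $C_0(X)$ and sends $\fs_if$ to $\sum_j\ft_j\chi_{V_{i,j}}f$. By symmetry there is one in the other direction that sends $\ft_jf$ to $\sum_i\fs_i\chi_{V_{i,j}}f$. By (1) they are mutually inverse on the generators.
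\end{proof}

\section{The characterization theorem}

Let $\Theta:\cA\to\cB$ be an isometric isomorphism. We will show that $V_{i,j}$ can be taken to be the set where the coefficient of $\ft_j$ in the image of $\fs_i$ does not vanish. The first step is standard.

\begin{lemma}\label{Lemma:diagonal}
$\Theta$ restricts to a $*$-isomorphism of $C_0(X)$ onto $C_0(Y)$.
\end{lemma}
\begin{proof}
For $|z|\le1$ let $\Gamma_z$ be the contractive endomorphism of $\cB$ that fixes $C_0(Y)$ and multiplies each $\ft_j$ by $z$. Regard $\cB$ as an algebra of operators. Each $\Gamma_z\Theta$ is contractive on $C_0(X)$, hence a $*$-homomorphism there. For real $f$, the function $z\mapsto\Gamma_z\Theta(f)$ is thus self-adjoint valued. It is also continuous on $\overline{\mb D}$ and holomorphic on $\mb D$, so it is constant. Hence $\Theta(f)=\Gamma_0\Theta(f)\in C_0(Y)$. The same holds for $\Theta^{-1}$.
\end{proof}

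By Gelfand duality we may therefore assume that $Y=X$ and that $\Theta$ fixes $C_0(X)$ pointwise.

Fix a point $y\in X$, a nonempty finite set $F\subseteq X$, and $h\in C_0(X)$ with $0\le h\le1$ and $h=1$ on $F\cup\{y\}$. Functions on subsets of $F$ are extended by zero, regarded as row vectors, and multiplied pointwise. Represent $C_0(X)$ on $\mb C\oplus\mb C^F$ by $\pi(f)=f(y)\oplus\diag(f(x))_{x\in F}$.

Suppose that $\psi=(\psi_x)_{x\in X}$ is a family of characters of $\cA$ with $\psi_x(f)=f(x)$ for $f\in C_0(X)$. Let $\cR(\psi)$ be the set of contractive representations of $\cA$ of the form
\[
\rho=\begin{bmatrix}\psi_y&d\\0&\diag(\psi_x)_{x\in F}\end{bmatrix}.
\]
The next lemma describes this set. The norm computation in it is a case of the classical criterion for a triangular block matrix to be a contraction \cite[Chapter IV]{FF}.

\begin{lemma}\label{Lemma:ellipsoids}
The map $\rho\mapsto(d(\fs_1h),\dots,d(\fs_nh))$ is a bijection of $\cR(\psi)$ onto
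\[
\prod_{i=1}^n\big\{r_i\zeta:\ \zeta\in\ell^2(F\cap\sigma_i^{-1}(y)),\ \|\zeta\|\le1\big\},
\]
where $r_i(x)=(1-|\psi_y(\fs_ih)|^2)^{1/2}(1-|\psi_x(\fs_ih)|^2)^{1/2}$.
\end{lemma}
\begin{proof}
On $C_0(X)$ each $\rho\in\cR(\psi)$ is a $*$-homomorphism with triangular values, so it equals $\pi$. Since $\pi(h)=I$, we have $\rho(\fs_if)=\rho(\fs_ih)\pi(f)$. Thus $\rho$ comes from the covariant representation formed by $\pi$ and the contractions
\[
S_i=\rho(\fs_ih)=\begin{bmatrix}\beta_i&\eta_i\\0&D_i\end{bmatrix},\qquad
\beta_i=\psi_y(\fs_ih),\quad D_i=\diag(\psi_x(\fs_ih))_{x\in F},
\]
where $\eta_i=d(\fs_ih)$. Conversely, any rows $\eta_i$ for which these $S_i$ are covariant contractions define a member of $\cR(\psi)$, because the diagonal is correct on the generators.

The choice $d=0$ shows that the diagonal part of $S_i$ is covariant. So covariance of $S_i$ means that $f(y)\eta_i(x)=\eta_i(x)f(\sigma_i(x))$ for all $f$ and all $x\in F$. Equivalently, $\eta_i$ is supported in $\sigma_i^{-1}(y)$.

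Next, $S_i$ is a contraction exactly when
\[
|\beta_ia+\eta_iv|^2-|a|^2\le\|v\|^2-\|D_iv\|^2
\]
for all $a\in\mb C$ and all columns $v\in\mb C^F$. If $|\beta_i|<1$, the maximum of the left side over $a$ is $|\eta_iv|^2/(1-|\beta_i|^2)$. If $|\beta_i|=1$, the inequality holds only for $\eta_i=0$. In either case the condition is that $|\eta_iv|^2\le\sum_xr_i(x)^2|v(x)|^2$ for all $v$. This says that $\eta_i=r_i\zeta$ with $\|\zeta\|\le1$, and $\zeta$ can be taken to have the same support as $\eta_i$.
\end{proof}

The $i$th factor in Lemma \ref{Lemma:ellipsoids} is the closed unit ball of a Hilbert space $H_i$, possibly zero. This space consists of the functions on $\{x\in F:\sigma_i(x)=y,\ r_i(x)\ne0\}$, with $\|\eta\|^2=\sum_x|\eta(x)|^2/r_i(x)^2$.

Now turn to $\cB$, and put $K_j=\ell^2(F\cap\tau_j^{-1}(y))$. For $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_j\in K_j$ and $\|\xi_j\|\le1$, the matrices $T_j=\left[\begin{smallmatrix}0&\xi_j\\0&0\end{smallmatrix}\right]$ form a covariant representation with $\pi$. On a polynomial $b=b_0+\sum_j\ft_jb_j+\cdots$ it is given by
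\begin{equation}\label{eq:rep}
\rho_\xi(b)=\begin{bmatrix}b_0(y)&\sum_j\xi_j\,b_j|_F\\0&\diag(b_0(x))_{x\in F}\end{bmatrix}.
\end{equation}
The case $F=\{x\}$, $y=\tau_j(x)$ shows that $|b_0(x)|,|b_j(x)|\le\|b\|$. So every $b\in\cB$ has coefficients $b_0,b_1,\dots,b_n\in C_0(X)$, and \eqref{eq:rep} holds on all of $\cB$. Let $\varepsilon_x$ be the character $b\mapsto b_0(x)$. By Lemma \ref{Lemma:ellipsoids} applied to $\cB$, the $\rho_\xi$ are precisely the members of $\cR(\varepsilon)$.

For $1\le i,j\le n$ define
\[
u_{i,j}(x)=\big(\Theta(\fs_if)\big)_j(x),\qquad\text{where } f\in C_0(X)\text{ and } f(x)=1.
\]
This does not depend on $f$, because $\Theta(\fs_if)g=\Theta(\fs_ig)f$ and $(bg)_j=b_jg$. Taking $f=1$ on a neighbourhood of $x$ shows that $u_{i,j}$ is continuous.

\begin{proposition}\label{Prop:matching}
For each $x\in X$ and each $j$ there is exactly one index $i=\alpha_x(j)$ with $u_{i,j}(x)\ne0$, and it satisfies $\sigma_i(x)=\tau_j(x)$. Moreover, whenever $\tau_j(x)=\tau_{j'}(x')$,
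\begin{equation}\label{eq:matching}
\alpha_x(j)=\alpha_{x'}(j')\quad\Longleftrightarrow\quad j=j'.
\end{equation}
\end{proposition}
\begin{proof}
Let $y=\tau_j(x)=\tau_{j'}(x')$ and $F=\{x,x'\}$, where we allow $x'=x$ and $j'=j$. Put $\psi_z=\varepsilon_z\circ\Theta$ for $z\in X$. Since $\Theta$ is an isometric isomorphism, $\rho\mapsto\rho\circ\Theta$ is a bijection of $\cR(\varepsilon)$ onto $\cR(\psi)$. By \eqref{eq:rep}, in the coordinates of Lemma \ref{Lemma:ellipsoids} it is the restriction of the linear map
\[
L\xi=\Big(\sum_{k=1}^nu_{i,k}\,\xi_k\Big)_{i=1}^n.
\]
So $L$ carries the closed unit ball of $\bigoplus K_k$ bijectively onto that of $\bigoplus H_i$, both taken with the maximum norm. It is therefore a surjective isometry. Lemma \ref{Lemma:balls} gives an injection $\alpha$, defined on $\{k:K_k\ne0\}$, with $L(K_k)=H_{\alpha(k)}$.

The point mass $\delta_x\in K_j$ is sent to $(u_{i,j}(x)\delta_x)_{i=1}^n$, which must be a nonzero vector in the summand $H_{\alpha(j)}$. Hence $u_{i,j}(x)\ne0$ exactly when $i=\alpha(j)$, and for this index $\sigma_i(x)=y$. Thus $\alpha_x(j)=\alpha(j)$, and in the same way $\alpha_{x'}(j')=\alpha(j')$. Now \eqref{eq:matching} follows because $\alpha$ is injective.
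\end{proof}

We can now read off Ramsey's classification.

\begin{theorem}\label{Thm:characterization}
For multivariable dynamical systems $(X,\sigma)$ and $(Y,\tau)$, each with $n$ maps, the following are equivalent:
\begin{enumerate}
\item[(a)] the systems are partition conjugate;
\item[(b)] $C_0(X)\times_\sigma\mb F_n^+$ and $C_0(Y)\times_\tau\mb F_n^+$ are completely isometrically isomorphic;
\item[(c)] these algebras are isometrically isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{Thm:conjugacy} shows that (a) implies (b), and (b) trivially implies (c). Assume (c), normalize the isomorphism as above, and define the open sets
\[
V_{i,j}=\{x:u_{i,j}(x)\ne0\}=\{x:\alpha_x(j)=i\}.
\]
Condition (2) of Definition \ref{Def:partition} is part of Proposition \ref{Prop:matching}.

If $\alpha_x(j)=\alpha_x(j')=i$, then $\tau_j(x)=\sigma_i(x)=\tau_{j'}(x)$, so $j=j'$ by \eqref{eq:matching}. Thus each $\alpha_x$ is a permutation, which is condition (1). As members of a finite open partition, the $V_{i,j}$ are clopen.

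For (3), let $x\in V_{i,j}$. If $\tau_j(x')=\tau_j(x)$, then $\alpha_{x'}(j)=i$ by \eqref{eq:matching}, so $x'\in V_{i,j}$. If instead $\sigma_i(x')=\sigma_i(x)$, choose $j'$ with $x'\in V_{i,j'}$. Then
\[
\tau_{j'}(x')=\sigma_i(x')=\sigma_i(x)=\tau_j(x),
\]
so \eqref{eq:matching} gives $j'=j$, and again $x'\in V_{i,j}$.
\end{proof}

\end{document}
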